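\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\numberwithin{equation}{section}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mc}{\mathcal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short construction of HI extensions of standard HI spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An HI extension of a hereditarily indecomposable (HI) Banach space $X$ is an HI
space containing $X$ with infinite codimension. Argyros, Manoussakis and Motakis
constructed such extensions for the standard HI spaces built on mixed Tsirelson
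spaces. We give a short, self-contained proof of their theorem. The extension
keeps the operations and the coding function of the original space and is
determined by a choice of one lift for each functional of even weight. The same
proof covers norming sets that are not convex and the asymptotic $\ell_1$ case.
\end{abstract}
\maketitle

\section{Introduction}

Banach spaces of a very rigid kind can often be built around a prescribed
subspace. Argyros and Raikoftsalis \cite{ARaik} found a reflexive indecomposable
superspace for each separable reflexive space, and in \cite{AFHORSZ} each
separable uniformly convex space is placed inside a space whose operators are all
compact perturbations of scalars. Recall that a space is hereditarily
indecomposable (HI) if none of its closed subspaces is the direct sum of two
infinite dimensional closed subspaces. Only an HI space can have an HI superspace.
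A question attributed to A. Pe\l czy\'nski is whether every HI space has an
\emph{HI extension}, that is, an HI superspace in which it has infinite
codimension.

Castillo, Ferenczi and Gonz\'alez \cite{CFG} used complex interpolation to obtain
an HI extension of Ferenczi's uniformly convex space \cite{F}. Argyros,
Manoussakis and Motakis \cite{AMM} then treated spaces defined by norming sets.
Their main theorem concerns the mixed Tsirelson version $X_{hi}$ of the
Gowers--Maurey space \cite{GM}, which we recall in Section~\ref{sstandard}. Our
purpose is to give a simpler proof of it.

\begin{theorem}[{\cite{AMM}}]\label{main}
There is a reflexive HI space $Z$ with a bimonotone basis in which every second
basis vector, taken together, spans an isometric copy of $X_{hi}$. In particular,
$Z$ is an HI extension of $X_{hi}$.
\end{theorem}

We take our starting point from \cite{AMM}. New coordinates are inserted between
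the old ones, and one looks for a norming set whose restriction to the old
coordinates is exactly the norming set $W_{hi}$ of $X_{hi}$. In \cite{AMM} a new
family of coding functions pairs functionals on the new coordinates with
functionals on the old ones, and this leads to three kinds of special sequences.
The quotient map by $X_{hi}$ is shown to be strictly singular by means of
reflexivity, a Hahn--Banach argument, and a variant of the basic inequality with
its own auxiliary space. A criterion from \cite{CFG} then gives the HI property.

Our construction has one kind of special sequence and no new coding function. Let
$R$ denote restriction to the old coordinates. We would like to call
$(h_1,\dots,h_d)$ special whenever $(Rh_1,\dots,Rh_d)$ is special for $W_{hi}$. If
all lifts were allowed, changing the sign of the new coordinates would be an
isometry and $X_{hi}$ would be complemented. So we allow only certain chosen
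lifts, subject to two requirements.
\begin{enumerate}[leftmargin=21pt,label=(\alph*)]
\item Each old functional of a given even weight has exactly one chosen lift.
\item Each new functional of even weight which begins and ends at old coordinates
becomes a chosen lift when its last summand is replaced by a suitable distant old
coordinate functional.
\end{enumerate}
The requirements are met by making the choices one at a time, since a coordinate
that has not yet been used cannot conflict with an earlier choice. By (a), the old
norm is preserved and the special sequences inherit their tree structure. By (b),
they reach every block subspace. The idea of recording a new functional on the old
coordinates is already present in the pairs of \cite{AMM}. Here the record is a
single coordinate of the functional itself.

As a result, the classical proof of the HI property applies directly to any two
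block subspaces of $Z$. That proof, through rapidly increasing sequences, exact
pairs and dependent sequences, is due to Gowers and Maurey \cite{GM}, building on
Schlumprecht \cite{Sch} and on Maurey and Rosenthal \cite{MR}; see \cite{AD,ATod}
for the mixed Tsirelson setting. We give it in full, and in a shortened form: one
induction on norms, Lemma~\ref{halving}, takes the place of the tree analysis, the
auxiliary space and the basic inequality. The only outside results needed for
Theorem~\ref{main} are the small perturbation principle and James's criterion for
reflexivity.

The paper is organized as follows. Section~\ref{sstandard} fixes the definition of
$X_{hi}$, and Section~\ref{sdef} defines $Z$ and identifies $X_{hi}$ inside it.
The next two sections contain the estimates and complete the proof of
Theorem~\ref{main}. Section~\ref{sfurther} deduces the two further extensions
given in \cite{AMM}, and Section~\ref{sfinal} discusses the scope of the argument.

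\section{The standard space $X_{hi}$}\label{sstandard}

Scalars are real. The index set $\Gamma$ will be either $\N=\{1,2,\dots\}$ or
\[
\D=\{1,\tfrac32,2,\tfrac52,\dots\}.
\]
Vectors and functionals are elements of $c_{00}(\Gamma)$, with
$f(x)=\sum_\gamma f(\gamma)x(\gamma)$. We write $Ex$ for the restriction of $x$ to
$E$, and $\ran x$ for the smallest interval containing $\supp x$. Inequalities
such as $t<x<y$ refer to supports. A block sequence consists of successive nonzero
vectors, and a block subspace is the linear span of an infinite block sequence.

As in \cite{AMM}, fix integers
\[
m_0=2,\quad m_{j+1}=m_j^5,\qquad n_0=4,\quad n_{j+1}=(12n_j)^{s_j},\quad
2^{s_j}\geq m_{j+1}^3,
\]
and let $\F_j=\{F\subset\N:\#F\leq n_j\}$. Operations are indexed by $j\geq1$;
admitting $j=0$ as well would change nothing below.

A \emph{$j$-partition} is a sequence of intervals $E_l=[p_l,p_{l+1})$ of $\Gamma$,
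$1\leq l\leq d$, where $\{p_1<\dots<p_d\}\in\F_j$ and $p_{d+1}=\infty$. Note that
the cut points are integers for both choices of $\Gamma$. A sequence
$(f_l)_{l=1}^d$, possibly with zero terms, is \emph{$j$-admissible} if
$\supp f_l\subset E_l$ for some $j$-partition. For nonzero vectors on $\N$ this is
the usual notion. For $K\subset c_{00}(\Gamma)$ put
\[
K[j]=\Big\{m_j^{-1}\sum_{l=1}^d f_l:\ (f_l)_{l=1}^d
\text{ is a $j$-admissible sequence in }K\Big\}.
\]

\begin{definition}\label{saturated}
A set $K\subset c_{00}(\Gamma)$ is \emph{saturated} if it contains every
$e_\gamma^*$, is symmetric, is stable under restrictions to intervals and under
rational convex combinations, and contains $K[j]$ for every even $j$.
\end{definition}

Fix an injection $\sigma$ from the finite block sequences of rational vectors in
$c_{00}(\N)$ into the even positive integers, with
\begin{equation}\label{coding}
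m_{\sigma(g_1,\dots,g_l)}>1/\|g_l\|_\infty.
\end{equation}
For each odd $j$ fix a nonempty set $N_j$ of even integers greater than $j$. Every
coding function and every set of initial weights allowed in \cite{AMM} meets these
conditions.

\begin{definition}\label{defwhi}
Let $j$ be odd. A sequence of pairs $(g_l,i_l)_{l=1}^d$ is \emph{$j$-special} if
$(g_l)$ is a $j$-admissible sequence of nonzero rational vectors in $c_{00}(\N)$,
$i_1\in N_j$, and $i_{l+1}=\sigma(g_1,\dots,g_l)$ for $l<d$.

The set $W_{hi}$ is the smallest saturated $K\subset c_{00}(\N)$ that contains
$m_j^{-1}\sum_l g_l$ whenever $j$ is odd, $(g_l,i_l)_l$ is $j$-special and
$g_l\in K[i_l]$ for all $l$. The space $X_{hi}$ is the completion of $c_{00}(\N)$
for the norm $\sup\{g(x):g\in W_{hi}\}$.
\end{definition}

We record what is needed from the growth of $(n_j)$. For a family $\F$ of finite
sets, let $\F^0$ consist of the sets with at most one element. Let $\F^{r+1}$
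consist of the unions of nonempty sets $G_1<\dots<G_d$ in $\F^r$, $d\geq0$, with
$\{\min G_l:l\leq d\}\in\F$. Thus $\F_j^1=\F_j$, and $\F_j^r$ increases with both
$j$ and $r$.

\begin{lemma}\label{coeff}
For each $j\geq2$ there are integers $s$ and $T_j$, with $2^s\geq m_j^2$, such
that the following holds. Given integers $T_j\leq t_0<t_1<\cdots$, there are $N$
and numbers $c_1\geq\dots\geq c_N>0$ of sum $1$ with $\{t_0,\dots,t_N\}\in\F_j$
and
\begin{equation}\label{small}
\sum_{k\in J}c_k\leq m_j^{-2}\quad\text{whenever }J\subset\{1,\dots,N\}
\text{ and }\{t_k:k\in J\}\in\F_{j-1}^{s+1}.
\end{equation}
\end{lemma}

\begin{proof}
Take $T_j=1$, $s=s_{j-1}-1$, $N=n_j-1$ and $c_k=1/N$. The sum in \eqref{small} is
at most $2n_{j-1}^{s+1}/n_j=2\cdot12^{-s-1}\leq2^{-s}\leq m_j^{-2}$.
\end{proof}

\begin{remark}\label{used}
Apart from Lemma~\ref{coeff}, we shall use only two facts about the parameters.
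The $m_j$ are integers with $m_j\geq2$ and $m_{j+1}\geq m_j^2$. The families
$\F_j$ increase with $j$, contain the singletons, and are hereditary and
spreading, that is, stable under taking subsets and under moving elements to the
right.
\end{remark}

\section{The definition of the extension}\label{sdef}

Let $R:c_{00}(\D)\to c_{00}(\N)$ be restriction to $\N$. Call a nonzero
$h\in c_{00}(\D)$ \emph{anchored} if the first and last points of its support are
integers. They are then also the first and last points of $\supp Rh$.

Let $P$ be a set of pairs $(h,i)$ with $h$ anchored and $i$ even. For odd $j$, a
\emph{$j$-special sequence of $P$} is a sequence $(h_l,i_l)_{l=1}^d$ in $P$ for
which $(Rh_l,i_l)_{l=1}^d$ is $j$-special. Since the $h_l$ are anchored, $(h_l)$
is then $j$-admissible. We call $m_j^{-1}\sum_l h_l$ a \emph{$j$-special
functional of $P$}. Let $V(P)$ be the smallest saturated subset of $c_{00}(\D)$
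containing all the special functionals of $P$.

\begin{proposition}\label{lifts}
The set $P$ can be chosen so that $V=V(P)$ has the following properties for every
even $i$.
\begin{enumerate}[leftmargin=24pt,label=\textup{(\roman*)}]
\item Every $f\in V$ is rational, with $\|f\|_\infty\leq1$ and $Rf\in W_{hi}$. If
$(h,i)\in P$, then $h\in V[i]$.
\item For each anchored $h\in V[i]$ there is exactly one $h'$ with $(h',i)\in P$
and $Rh'=Rh$.
\item If $(f_l)_{l=1}^d$ is an $i$-admissible sequence in $V$ with anchored sum,
then
\begin{equation}\label{tag}
\big(m_i^{-1}(f_1+\dots+f_{d-1}+e_n^*),\,i\big)
\end{equation}
belongs to $P$ for arbitrarily large $n\in\N$.
\end{enumerate}
\end{proposition}

\begin{proof}
List, each infinitely often, the tuples $(i,f_1,\dots,f_d)$ in which $i$ is even
and $(f_l)$ is an $i$-admissible sequence of rational vectors with anchored sum.
We define finite sets $\emptyset=P_0\subset P_1\subset\cdots$. Consider the $k$-th
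tuple. If some $f_l$ is not in $V(P_{k-1})$, let $P_k=P_{k-1}$. Otherwise put
$h=m_i^{-1}\sum_l f_l$ and enlarge $P_{k-1}$ in two steps.
\begin{enumerate}[leftmargin=24pt]
\item Add $(h,i)$, unless a pair $(h',i)$ with $Rh'=Rh$ is already present.
\item Add the pair \eqref{tag}, with $n\in\N$ so large that
$(f_1,\dots,f_{d-1},e_n^*)$ is $i$-admissible and $n$ lies beyond the supports in
all the pairs already present.
\end{enumerate}
The functionals added are anchored and belong to $V(P_{k-1})[i]$. Both steps keep
the map $(h,i)\mapsto(Rh,i)$ injective. Put $P=\bigcup_kP_k$. An increasing union
of saturated sets is saturated, so $V=\bigcup_kV(P_k)$.

Let $U$ be the set of rational $f\in c_{00}(\D)$ with $\|f\|_\infty\leq1$ and
$Rf\in W_{hi}$. Since $R$ preserves admissibility, $R(U[i])\subset W_{hi}[i]$ and
$U$ is saturated. Hence $V(P_0)\subset U$. If $V(P_{k-1})\subset U$, then
$h\in U[i]$ for all $(h,i)\in P_k$. By Definition~\ref{defwhi} the special
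functionals of $P_k$ are then in $U$, so $V(P_k)\subset U$. This proves (i).

Finally, a tuple whose functionals lie in $V$ is listed infinitely often after
they have all entered some $V(P_k)$. Thus step (1) and injectivity give (ii), and
step (2) gives (iii).
\end{proof}

Fix such a $P$, and let $Z$ be the completion of $c_{00}(\D)$ for the norm
\[
\|x\|=\sup\{f(x):f\in V\}.
\]
We have $\|x\|_\infty\leq\|x\|\leq\|x\|_{\ell_1}$, and $(e_\gamma)_{\gamma\in\D}$
in its natural order is a bimonotone basis of $Z$.

\begin{proposition}\label{isometry}
We have $RV=W_{hi}$. Hence $(e_n)_{n\in\N}$ spans in $Z$ an isometric copy of
$X_{hi}$, of infinite codimension.
\end{proposition}

\begin{proof}
We know that $K=RV$ is contained in $W_{hi}$, so it suffices to check that $K$ has
the properties in Definition~\ref{defwhi}. It clearly contains the $e_n^*$ and is
symmetric and stable under restrictions to intervals and rational convex
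combinations.

Let $i$ be even and $0\neq g\in K[i]$. Write $g=m_i^{-1}\sum_l Rf_l$, with
$f_l\in V$ and $(Rf_l)$ an $i$-admissible sequence of nonzero vectors. Restrict
each $f_l$ to the interval of $\D$ from $\min\supp Rf_l$ to $\max\supp Rf_l$. Then
$(f_l)$ is $i$-admissible with anchored sum. By Proposition~\ref{lifts}(ii),
$g=Rh$ for some $(h,i)\in P$. In particular $g\in K$, so $K$ is saturated.

If $(g_l,i_l)_l$ is $j$-special and $g_l\in K[i_l]$, choose in this way
$(h_l,i_l)\in P$ with $Rh_l=g_l$. Then $m_j^{-1}\sum_l h_l$ is a special
functional of $P$, and so $m_j^{-1}\sum_l g_l\in K$.
\end{proof}

\section{Estimates for averages}\label{saverages}

For even $j$, the functionals \emph{of weight $m_j$} are the elements of $V[j]$.
For odd $j$, they are the functionals $\pm Ef$, with $E$ an interval and $f$ a
$j$-special functional of $P$. In both cases they lie in $V\cap V[j]$ and keep
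their weight when restricted to intervals. A functional may have several weights;
when we refer to its weight, one of them is understood to be specified. For
$x\in c_{00}(\D)$ put
\begin{align*}
|x|_j&=\sup\{f(x):f\text{ has weight }m_j\},\\
\|x\|_{(j)}&=\sup\Big\{\sum_l\|E_lx\|:(E_l)\text{ is a $j$-partition}\Big\}.
\end{align*}
Then $\|x\|\leq\|x\|_{(j)}\leq\|x\|_{(j+1)}\leq\|x\|_{\ell_1}$, and
\begin{equation}\label{compare}
|x|_j\leq m_j^{-1}\|x\|_{(j)},\quad\text{with equality if $j$ is even}.
\end{equation}
By minimality, every element of $V$ is a convex combination of weighted
functionals and functionals $\pm e_\gamma^*$. Hence
$\|x\|=\max\{\|x\|_\infty,\sup_i|x|_i\}$, and so for $j\geq2$,
\begin{equation}\label{dichotomy}
\|x\|\leq\max\Big\{\tfrac12\|x\|_{(j-1)},\ \|x\|_\infty,\ \sup_{i\geq j}|x|_i\Big\}.
\end{equation}

\begin{definition}\label{average}
Let $j\geq2$ and let $(x_k)$ be a block sequence separated by integers,
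\[
T_j\leq t_0<x_1<t_1<x_2<t_2<\cdots.
\]
With $N$ and $(c_k)$ given by Lemma~\ref{coeff}, we call $x=\sum_{k=1}^Nc_kx_k$ a
\emph{$j$-average} of $(x_k)$. For $I\subset\{1,\dots,N\}$ we write
\[
x_I=\sum_{k\in I}c_kx_k,\qquad c(I)=\sum_{k\in I}c_k,\qquad t(I)=\{t_k:k\in I\}.
\]
A maximum over an empty set of indices is $0$.
\end{definition}

Every block sequence has a subsequence separated in this way, with $t_0$ as large
as we wish. Note that $(x_k)_{k\leq N}$ is $j$-admissible and that
$c_1\leq m_j^{-2}$.

An $i$-partition $E_l=[p_l,p_{l+1})$ divides the terms of an average as follows.
Let $I_l$ be the interval of those $k\leq N$ with $\supp x_k\subset E_l$, and let
$C$ be the set of the remaining $k\leq N$ for which $\supp x_k$ meets some $E_l$.
If $k\in C$, then $t_{k-1}<p_l<t_k$ for some $l$. If $k\in I_l$, then $p_l<t_k$.
As $\F_i$ is hereditary and spreading,
\begin{equation}\label{cut}
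t(C)\in\F_i,\qquad\text{and}\qquad
t\Big(\bigcup_lJ_l\Big)\in\F_i^{r+1}\ \text{ if }J_l\subset I_l,\ t(J_l)\in\F_i^r.
\end{equation}

The next lemma rests on the familiar fact that each operation costs a factor of at
least $2$, which also underlies the estimates in \cite{AD,ATod}. We apply it
directly to the norm.

\begin{lemma}\label{halving}
Let $i<j$, let $A,B\geq0$, and let $x$ be a $j$-average of vectors with
$\|x_k\|_{(i)}\leq A$. Suppose that every interval $I\subset\{1,\dots,N\}$
satisfies
\begin{equation}\label{hyp}
\|x_I\|\leq\max\Big\{\tfrac12\|x_I\|_{(i)},\ A\max_{k\in I}c_k+Bc(I)\Big\}.
\end{equation}
Then $\|x\|_{(i)}\leq B+3A/m_j^2$.
\end{lemma}

\begin{proof}
Put $\nu_r(I)=\max\{c(J):J\subset I,\ t(J)\in\F_i^r\}$ and $b_r=B+2^{-r}A$. We
prove by induction on $r$ that, for all intervals $I$,
\begin{equation}\label{ind1}
\|x_I\|\leq A\nu_r(I)+b_rc(I).
\end{equation}
For $r=0$ this follows from the triangle inequality. Assume it for $r$. For any
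$i$-partition $(E_l)$,
\[
\sum_l\|E_lx_I\|\leq Ac(I\cap C)+\sum_l\|x_{I\cap I_l}\|
\leq Ac(I\cap C)+A\sum_l\nu_r(I\cap I_l)+b_rc(I).
\]
By \eqref{cut}, both $c(I\cap C)$ and $\sum_l\nu_r(I\cap I_l)$ are at most
$\nu_{r+1}(I)$. Therefore
\begin{equation}\label{ind2}
\|x_I\|_{(i)}\leq2A\nu_{r+1}(I)+b_rc(I).
\end{equation}
Inserting this in \eqref{hyp} gives \eqref{ind1} for $r+1$. To finish, apply
\eqref{ind2} to $I=\{1,\dots,N\}$ and $r=s$, with $s$ as in Lemma~\ref{coeff}.
Then $\nu_{s+1}(I)\leq m_j^{-2}$ and $b_s\leq B+A/m_j^2$.
\end{proof}

Our first application provides a substitute for the $\ell_1$-averages of
\cite{Sch,GM}.

\begin{lemma}\label{flat}
For every $i$, every block subspace $Y$ contains a vector $z$ with $\|z\|=1$ and
$\|z\|_{(i)}\leq2$.
\end{lemma}

\begin{proof}
We may take $i$ even. If the conclusion fails, then $\|z\|\leq\frac12\|z\|_{(i)}$
throughout $Y$. Let $j>i$ be even and let $x$ be a $j$-average of unit vectors of
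$Y$. By \eqref{compare}, $\|x\|\geq1/m_j$ and Lemma~\ref{halving} applies with
$A=m_i$, $B=0$. Thus $1/m_j\leq3m_i/m_j^2$, which is false for large $j$.
\end{proof}

The second application is the estimate for rapidly increasing sequences.

\begin{lemma}\label{ris}
Let $(z_r)$ be a block sequence with $\|z_r\|\leq1$ and $\|z_r\|_{(r)}\leq2$, and
let $j\geq2$. There is a $j$-average $x$ of a subsequence, with $t_0$ as large as
we wish, such that
\[
\|x\|_{(j-1)}\leq4/m_j\qquad\text{and}\qquad\sum_l|g_l(x)|\leq5/m_j^2
\]
for every $(j-1)$-admissible sequence $(g_l)$ of functionals of weights greater
than $m_j$.
\end{lemma}

\begin{proof}
Choose $j<r_1<r_2<\cdots$ so that the vectors $x_k=z_{r_k}$ are separated as in
Definition~\ref{average} and $m_{r_{k+1}}\geq m_j^2\|x_k\|_{\ell_1}$. Let $x$ be
their $j$-average. By \eqref{compare}, $|x_k|_i\leq2/m_i$ if $i\leq r_k$, and
$|x_k|_i\leq m_j^{-2}$ if $i>r_{k+1}$. For a given $i$ at most one $k$ falls under
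neither case, and for it $|x_k|_i\leq1$. Hence
\begin{equation}\label{high}
|x_I|_j\leq\frac{2c(I)}{m_j},\qquad
|x_I|_i\leq\max_{k\in I}c_k+\frac{2c(I)}{m_j^2}\quad(i>j).
\end{equation}
Also $\|x_I\|_\infty\leq\max_{k\in I}c_k$. By \eqref{dichotomy},
Lemma~\ref{halving} applies with $i=j-1$, $A=2$ and $B=2/m_j$. It gives
$\|x\|_{(j-1)}\leq2/m_j+6/m_j^2\leq4/m_j$.

Now let $(E_l)$ be a $(j-1)$-partition with $\supp g_l\subset E_l$. By
\eqref{high},
\[
\sum_l|g_l(x)|\leq2c(C)+\sum_l\max_{k\in I_l}c_k+2/m_j^2.
\]
Both $c(C)$ and $\sum_l\max_{k\in I_l}c_k$ are at most $m_j^{-2}$, by \eqref{cut}
with $r=0$ and \eqref{small}.
\end{proof}

\section{The HI property of the extension}\label{shi}

\subsection{Exact pairs}
Property (iii) of Proposition~\ref{lifts} lets us find, in any block subspace, an
exact pair whose functional is a chosen lift.

\begin{lemma}\label{exact}
Let $j$ be even, $Y$ a block subspace and $t\in\N$. There are $y\in Y$ and
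$(h,j)\in P$ such that
\[
t<h,\qquad \supp y\subset\ran h,\qquad h(y)=1,\qquad\|y\|_{(j-1)}\leq8,
\]
and
\begin{equation}\label{orth}
\sum_{l=1}^d|g_l(y)|\leq\frac{20}{\min\{m_j,m_{i_1},\dots,m_{i_d}\}}
\end{equation}
for every $(j-1)$-admissible sequence $(g_l)_{l=1}^d$ with distinct weights
$m_{i_l}\neq m_j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{flat}, $Y$ contains a normalized block sequence to which
Lemma~\ref{ris} applies. Let $x=\sum_{k\leq N}c_kx_k$ be the resulting average,
with $t_0>t$. Choose $f_k\in V$ supported in $\ran x_k$ with $f_k(x_k)\geq2/3$.
Since $\{t_0,\dots,t_N\}\in\F_j$, the sequence
$(e_{t_0}^*,f_2,\dots,f_N,e_{t_N}^*)$ is $j$-admissible, and its sum is anchored.
By Proposition~\ref{lifts}(iii) there is $n>t_N$ such that $(h,j)\in P$, where
\[
h=m_j^{-1}(e_{t_0}^*+f_2+\dots+f_N+e_n^*).
\]
We have $h(x)\geq\frac23(1-c_1)/m_j\geq1/(2m_j)$. Put $y=x/h(x)$, so that
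$\|y\|_{(j-1)}\leq8$. In \eqref{orth}, the terms with $i_l>j$ have sum at most
$10/m_j$ by Lemma~\ref{ris}, and a term with $i_l<j$ is at most $8/m_{i_l}$ by
\eqref{compare}. It remains to note that $\sum_{i\geq r}1/m_i\leq2/m_r$.
\end{proof}

\subsection{Dependent sequences}
If $(h,i)\in P$, then $\|Rh\|_\infty\leq1/m_i$. So by \eqref{coding} the indices
in a $j$-special sequence of $P$ satisfy $j<i_1<i_2<\cdots$.

\begin{proposition}\label{dependent}
Let $Y_1,Y_2$ be block subspaces and let $j\geq3$ be odd. There are $u\in Y_1$ and
$v\in Y_2$ with $\|u+v\|\geq1/m_j$ and $\|u-v\|\leq44/m_j^2$.
\end{proposition}

\begin{proof}
Start with $t_0=T_j$ and $j_1\in N_j$. Given $t_{k-1}$ and $j_k$, take $y_k$ and
$(h_k,j_k)\in P$ from Lemma~\ref{exact}, with $t_{k-1}<h_k$, and with $y_k\in Y_1$
for odd $k$ and $y_k\in Y_2$ for even $k$. Then choose an integer $t_k>h_k$ and
put $j_{k+1}=\sigma(Rh_1,\dots,Rh_k)$.

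Let $x=\sum_{k\leq N}c_kx_k$ be a $j$-average of the vectors $x_k=(-1)^{k+1}y_k$,
separated by the $t_k$. Then $x=u-v$, where $u$ and $v$ are the sums of the
$c_ky_k$ over odd and even $k$ respectively. The $j$-special functional
$m_j^{-1}\sum_{k\leq N}h_k$ shows that $\|u+v\|\geq1/m_j$.

We claim that for all intervals $I$ and all $i\geq j$,
\begin{equation}\label{claim}
|x_I|_i\leq8\max_{k\in I}c_k+20c(I)/m_j^2.
\end{equation}
Since $\|y_k\|_\infty\leq\|y_k\|_{(j-1)}\leq\|y_k\|_{(j)}\leq8$, the claim and
\eqref{dichotomy} allow us to apply Lemma~\ref{halving} with $i=j-1$, $A=8$ and
$B=20/m_j^2$. This gives $\|x\|\leq44/m_j^2$, as required.

If $i>j$, then \eqref{orth} gives $|y_k|_i\leq20/m_j^2$ unless $j_k=i$. This
happens for at most one $k$, for which $|y_k|_i\leq8$, and \eqref{claim} follows.

For $i=j$, let $(g_l,i_l)_{l=1}^d$ be a $j$-special sequence of $P$, let $E$ be an
interval, and put $g=E\sum_lg_l$. Let $q\leq\min\{d,N\}$ be the largest index with
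$i_q=j_q$, or $q=1$ if there is none. The injectivity of $\sigma$ has two
consequences.
\begin{enumerate}[leftmargin=24pt]
\item We have $Rg_k=Rh_k$ for $k<q$. So for $1<k<q$ we have $i_k=j_k$, and then
$g_k=h_k$ by the uniqueness in Proposition~\ref{lifts}(ii).
\item If $q<k\leq N$, then $j_k\neq i_l$ for all $l\geq2$, since equality would
force $k=l$.
\end{enumerate}
Set aside the following indices, at most five in all: $1$, $q$, any $k>q$ with
$j_k=i_1$, and any $k$ for which $\ran y_k$ meets both $E$ and its complement.
Each of them satisfies $|g(y_k)|\leq\|y_k\|_{(j)}\leq8$.

For a remaining $k<q$ we have $\supp y_k\subset\ran g_k$ by (1). Thus
$g(x_k)=(-1)^{k+1}$ if $\ran y_k\subset E$, and $g(x_k)=0$ otherwise. The indices
of the first kind form an interval and $(c_k)$ is non-increasing, so their total
contribution to $g(x_I)$ has modulus at most $\max_{k\in I}c_k$.

For a remaining $k>q$, the sequence $(Eg_l)_l$ is $(j_k-1)$-admissible, and its
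weights are distinct, greater than $m_j$, and different from $m_{j_k}$ by (2). So
$|g(y_k)|\leq20/m_j^2$ by \eqref{orth}. Altogether
\[
|g(x_I)|\leq41\max_{k\in I}c_k+20c(I)/m_j^2.
\]
Dividing by $m_j\geq16$ gives \eqref{claim}.
\end{proof}

\subsection{Reflexivity and the main theorem}

\begin{proposition}\label{reflexive}
The space $Z$ is reflexive.
\end{proposition}

\begin{proof}
By James's criterion \cite[Section 1.b]{LT}, it suffices to show that the basis is
boundedly complete and shrinking.

Let $(x_k)$ be a block sequence with $\|x_k\|\geq1$, and let $j$ be even. A
$j$-average of a subsequence involves $N\geq m_j^2$ of the $x_k$, and they form a
$j$-admissible sequence. By bimonotonicity and \eqref{compare}, every sufficiently
long partial sum of $\sum_kx_k$ has norm at least $N/m_j\geq m_j$. Hence the basis
is boundedly complete.

If it were not shrinking, there would be $x^*\in Z^*$ and a normalized block
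sequence $(u_k)$ with $x^*(u_k)\geq1$. For each $r$ choose an even $i\geq r$ and
an $(i+1)$-average $z_r$ of a subsequence of $(u_k)$, so that $z_1<z_2<\cdots$.
Then $\|z_r\|\leq1$, and Lemma~\ref{halving} with $A=m_i$ and $B=1$ gives
$\|z_r\|_{(r)}\leq1+3m_i/m_{i+1}^2\leq2$. By Lemma~\ref{ris}, the $u_k$ have convex
combinations of arbitrarily small norm. This contradicts $x^*(u_k)\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In view of Propositions~\ref{isometry} and \ref{reflexive}, it remains to see that
$Z$ is HI. Suppose that two infinite dimensional closed subspaces formed a
topological direct sum. The small perturbation principle \cite[Section 1.a]{LT}
would give block subspaces $Y_1,Y_2$ and a constant $M$ with
$\|u+v\|\leq M\|u-v\|$ for all $u\in Y_1$ and $v\in Y_2$. This contradicts
Proposition~\ref{dependent} once $m_j>44M$.
\end{proof}

\section{Two further HI extensions}\label{sfurther}

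\subsection{Norming sets without convex combinations}
Delete rational convex combinations from Definition~\ref{saturated}. Then
Definition~\ref{defwhi} produces the space $X_{vhi}$ of \cite[Section 8]{AMM}.
Stability under convex combinations was never used above; it was only verified,
when a set had to be shown saturated. The same proof therefore gives the
following.

\begin{theorem}
Theorem~\ref{main} holds with $X_{vhi}$ in place of $X_{hi}$.
\end{theorem}

\subsection{Asymptotic $\ell_1$ spaces}
Let $\mc S_1$ consist of the empty set and the finite sets $F\subset\N$ with
$\#F\leq\min F$, and let $\mc S_n=(\mc S_1)^n$ for $n\geq0$. These are the Schreier
families. They are hereditary and spreading, and $(\mc S_n)^r=\mc S_{nr}$; see
\cite{OTW}. Take positive integers with
\[
m_j\geq2,\qquad m_{j+1}\geq m_j^2,\qquad n_{j+1}>(2m_{j+1}+1)n_j,
\]
and put $\F_j=\mc S_{n_j}$. The spaces given by Definition~\ref{defwhi} for these
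data include the standard asymptotic $\ell_1$ HI spaces of \cite[Section 9]{AMM},
which are modelled on \cite{AD}.

\begin{theorem}
Each of these spaces embeds isometrically, with infinite codimension, in a
reflexive asymptotic $\ell_1$ HI space.
\end{theorem}

\begin{proof}
By Remark~\ref{used}, the proof of Theorem~\ref{main} applies once
Lemma~\ref{coeff} is checked for the present families. For this we use the
repeated averages of Argyros, Mercourakis and Tsarpalias \cite{AMT}, and recall
the argument.

Let $M\subset\N$ be infinite and $a=\min M$. The average of order $0$ on $M$ is
the unit mass at $a$. The average of order $n+1$ is $a^{-1}(\mu_1+\dots+\mu_a)$,
where $\mu_l$ is the average of order $n$ on what remains of $M$ after removing
the supports of $\mu_1,\dots,\mu_{l-1}$. By induction, the average $\mu$ of order
$n$ is supported on an initial segment of $M$ belonging to $\mc S_n$, its mass at
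$a$ is $a^{-n}$, and its mass at any point $t$ of its support is at least
$t^{-n}$. The last two facts show, again by induction, that its masses are
non-increasing. Moreover, for $n\geq1$,
\begin{equation}\label{repeated}
\mu(G)\leq(2^n-1)/a\qquad(G\in\mc S_{n-1}).
\end{equation}
This is clear for $n=1$. For the inductive step let $\mu$ have order $n+1$, put
$a_l=\min\supp\mu_l$, and note that $a_{l+1}\geq2a_l$. Let $G\in\mc S_n$ be a
subset of $\supp\mu$, with $\min G\in\supp\mu_r$. It is a union of at most
$\min G$ members of $\mc S_{n-1}$, so
\[
a\mu(G)\leq1+(2^n-1)\sum_{l>r}\frac{\min G}{a_l}\leq2^{n+1}-1.
\]

Given $j\geq2$, take $s=2m_j$ and $T_j=2^{n_j+1}m_j^2$. Then $2^s\geq m_j^2$ and
$\F_{j-1}^{s+1}\subset\mc S_{n_j-1}$. Let $\mu$ be the average of order $n_j$ on
$\{t_0<t_1<\cdots\}$, where $t_0\geq T_j$, and let $\{t_0,\dots,t_N\}$ be its
support. By \eqref{repeated}, the numbers
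$c_k=\mu(t_k)/(1-\mu(t_0))\leq2\mu(t_k)$, $1\leq k\leq N$, are as required in
Lemma~\ref{coeff}.

It remains to see that $Z$ is asymptotic $\ell_1$. Its $n$-th basis vector is
$e_{(n+1)/2}$. Let $(n+1)/2\leq x_1<\dots<x_n$ be a block sequence. The $x_k$ with
$k$ of a given parity are at most $\lfloor(n+1)/2\rfloor$ in number, so their cut
points $\lfloor\min\supp x_k\rfloor$ form a set in $\mc S_1\subset\F_2$. These
points separate them, so they form a $2$-admissible sequence. Bimonotonicity and
\eqref{compare} now give $\|\sum_kx_k\|\geq(2m_2)^{-1}\sum_k\|x_k\|$.
\end{proof}

\section{Final discussion}\label{sfinal}

The space $Z$ is defined differently from the extension in \cite{AMM}, and we do
not claim that the two are isomorphic. The order of deduction is also reversed.
There, the key step is that the unit sphere of each infinite dimensional subspace
is at distance zero from that of $X_{hi}$. Here this is a consequence of the HI
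property of $Z$. The HI property of $X_{hi}$ was not assumed, and is a consequence
too.

It is remarked in \cite{AMM} that the method of that paper adapts to the original
space of \cite{GM} and to the asymptotic $\ell_p$ spaces of \cite{DM}, $1<p<\infty$.
Those spaces use other operations, and we have not carried out the estimates for
them. Our argument also depends on knowing how the norming set is generated, so it
does not settle the general question.

\begin{problem}[Pe\l czy\'nski]
Is there an HI extension of every HI space?
\end{problem}

\end{document}
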